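# Observability of stochastic wave equations from one functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of X. Zhang's boundary observability and Carleman estimates for stochastic wave equations. We differentiate one explicit quadratic functional. Its derivative absorbs the lower order terms, and its values at the two ends of the time interval control the initial and final energies. The argument needs no singular weight, time cut-off or separate energy estimate, and it removes one of Zhang's two conditions on the time.

## 1. The theorem and earlier proofs

Let $G\subset\mathbb R^n$ be a bounded domain with $C^2$ boundary $\Gamma$ and outer normal $\nu$. Fix $x_0\notin\overline G$ and put
$$R_0=\min_{\overline G}|x-x_0|,\qquad R_1=\max_{\overline G}|x-x_0|,\qquad \Gamma_0=\{x\in\Gamma:(x-x_0)\cdot\nu>0\}.$$
Let $w$ be a real Brownian motion on a complete filtered probability space. Consider
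$$dy_t-\Delta y\,dt=F\,dt+H\,dw\quad\text{in }(0,T)\times G,\qquad y=0\quad\text{on }(0,T)\times\Gamma, \tag{1}$$
where
$$F=a_1y_t+a_2\cdot\nabla y+a_3y+f,\qquad H=a_4y+g. \tag{2}$$
A *solution* is an adapted process $y\in L^2\big(\Omega;C([0,T];H_0^1(G))\cap C^1([0,T];L^2(G))\big)$ that satisfies the equation weakly.

We assume that $f,g\in L^2_{\mathcal F}(0,T;L^2(G))$, that $a_1,a_2,a_4$ are bounded and adapted, and that
$$a_3\in L^\infty_{\mathcal F}(0,T;L^p(G)),\qquad \max(n,2)\le p\le\infty .$$
Write $|a_i|$ for the corresponding norms and $\|\cdot\|$ for the norm of $L^2(G)$. Set
$$\Lambda=1+|a_1|^2+|a_2|^2+|a_3|^{2/(3-2n/p)}+|a_4|.$$

**Theorem.** *Let $T>2R_1$ and $2R_1/T<c<1$. There is a constant $C=C(G,x_0,T,c,p)$ such that every solution satisfies the following estimates.*

**(a) Observability.** *For $\tau=0$ and $\tau=T$,*
$$\mathbb E\big(\|y_t(\tau)\|^2+\|\nabla y(\tau)\|^2\big)\le e^{C\Lambda}\,\mathbb E\int_0^T\Big(\int_{\Gamma_0}(\partial_\nu y)^2+\|f\|^2+\|g\|^2\Big)dt .$$

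**(b) Carleman estimate.** *For $\lambda\ge C\Lambda$ and $\beta>0$, put*
$$\theta=e^{\frac\lambda2\left(|x-x_0|^2-c(t-T/2)^2\right)},\qquad \Theta=e^{-\beta/(t(T-t))}.$$
*Then, with $C_\beta$ depending also on $\beta$,*
$$\mathbb E\int_0^T\!\!\int_G\Theta\theta^2\big(y_t^2+|\nabla y|^2+\lambda^2y^2\big)\le C_\beta\,\mathbb E\int_0^T\Theta\Big(\int_{\Gamma_0}\theta^2(\partial_\nu y)^2+\lambda^{-1}\|\theta f\|^2+\|\theta g\|^2\Big)dt .$$

### Relation to Zhang's statement

Theorems 1.1 and 1.2 of [1] take $p=n$ and assume
$$\frac{4(4+5c)R_0^2}{9c}>c^2T^2>4R_1^2 .$$
They assert (a) for $\tau=T$ with constant $C\exp(C\sum|a_i|^2)$, and (b) for some small $\beta$. The parameter $\lambda$ of [1] is half of ours. We use only the second inequality on $T$, and $\Lambda\le2+\sum|a_i|^2$ when $p=n$. So the theorem contains both results for every $n\ge2$.

The proof in [1] bounds $a_3y$ through $\|a_3v\|\le C\|a_3\|_{L^n}\|\nabla v\|$, which holds only for $n\ge3$. Section 3 settles the two cases this leaves out. For $n=2$ we supply the missing estimate. For $n=1$ we show that the statement with $p=1$ is false, and that $p\ge2$ is exactly the right range.

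### Earlier proofs

- Zhang [1] proves a general pointwise weighted identity. He multiplies it by the singular weight $\Theta$, balances the singular and regular terms, and finishes with an energy estimate.
- Lü [2] gives the simplest earlier proof of (a) that I know. It combines Zhang's identity with a time cut-off and a forward and backward energy estimate. It also covers variable principal coefficients and the initial energy, and it gives the above exponent of $|a_3|$. The range $T>2R_1$ for the Laplacian is stated there in a remark, without details.
- Lü and Zhang [3] avoid an energy estimate by using the sign of the term at $t=0$. They assume $y(T)=0$ and a two-sided condition on $T$.
- In the deterministic case, Baudouin, de Buhan and Ervedoza [4] obtain a Carleman estimate under our condition on $T$, using a two-parameter weight. With the quadratic weight they use the sign of the end terms, but keep an interior remainder on the right side [5]. Huang, Imanuvilov and Yamamoto [6] prove observability without cut-offs, and in a shorter time. Another direct treatment of the quadratic weight is [7, Lemma 5.2].

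### What is new

Conjugation by $\theta$, the multiplier identities [8], the freedom to choose a zero order multiplier, and the use of signed end terms [3, 5] are all known.

The new step is the explicit multiplier (5) below. With it, positivity on the *whole* cylinder reduces to two elementary inequalities, (7) and (8). These replace the cut-off, its error terms and the energy estimates, all of which the method of [2] needs even for the Laplacian. The general pointwise identity is not used. The singular weight in (b) comes afterwards, from an average over time intervals.

## 2. Proof

Translate space and time so that $x_0=0$ and $t\in[-S,S]$, where $S=T/2$. Since $cS>R_1$, we can fix $s_0$ with $R_1/c<s_0<S$. Throughout, $\lambda\ge1$, and $C,\delta>0$ denote constants depending only on $G,x_0,T,c,p$.

In Steps 1–4, $F$ and $H$ are arbitrary elements of $L^2_{\mathcal F}(-S,S;L^2(G))$. In Steps 1–3 we also assume that $y$ takes values in the span of finitely many Dirichlet eigenfunctions. These lie in $H^2\cap H^1_0$, so the integrations by parts are legitimate and only the finite-dimensional Itô formula is needed.

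### Step 1. The functional

Put
$$v=\theta y,\qquad q=c^2t^2-|x|^2,\qquad Xv=ct\,v_t+x\cdot\nabla v .$$
Since $\theta y_t=v_t+\lambda ctv$ and $\theta\nabla y=\nabla v-\lambda xv$, we have, uniformly in $\lambda$,
$$D(t):=\mathbb E\int_G\big(v_t^2+|\nabla v|^2+\lambda^2v^2\big)\ \asymp\ \mathbb E\int_G\theta^2\big(y_t^2+|\nabla y|^2+\lambda^2y^2\big). \tag{3}$$
Equation (1) becomes
$$dv_t=(\Delta v-\lambda^2qv+r)\,dt+\theta H\,dw,\qquad r=\theta F-2\lambda Xv-\lambda(n+c)v. \tag{4}$$
We use the multiplier $Xv+\kappa v$, where
$$\kappa=\frac{n-1}2+Kq_+,\qquad q_+=\max(q,0),\qquad K=\frac{2}{(1-c)R_0^2}. \tag{5}$$
The function $\kappa$ is Lipschitz and independent of $\lambda$. The associated functional is $L=L_1+L_2+L_3$, with
$$L_1=\frac{ct}2\,\mathbb E\int_G\big(v_t^2+|\nabla v|^2+\lambda^2qv^2\big),\qquad L_2=\mathbb E\int_Gv_t\,x\cdot\nabla v,\qquad L_3=\mathbb E\int_G\kappa vv_t .$$

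Apply Itô's formula. For fixed $\lambda$, the $dw$-integrands are bounded by a constant times $\|H\|\sup_t(\|y_t\|+\|\nabla y\|)$. By the Burkholder–Davis–Gundy inequality, the stochastic integrals therefore have mean zero. Now integrate by parts, using $v=v_t=0$ on $\Gamma$, the relations $tq_t=2(q+|x|^2)$ and $x\cdot\nabla q=-2|x|^2$, and Rellich's formula
$$\int_G\Delta v\;x\cdot\nabla v=\Big(\frac n2-1\Big)\int_G|\nabla v|^2+\frac12\int_\Gamma(x\cdot\nu)(\partial_\nu v)^2 .$$
We find that the $L_i$ are absolutely continuous, with
$$\begin{aligned}
L_1'&=\mathbb E\int_G\Big[\tfrac c2\big(v_t^2+|\nabla v|^2\big)+\lambda^2\big(\tfrac{3c}2q+c|x|^2\big)v^2+r\,ctv_t+\tfrac{ct}2\theta^2H^2\Big],\\
L_2'&=\mathbb E\int_G\Big[-\tfrac n2v_t^2+\big(\tfrac n2-1\big)|\nabla v|^2+\lambda^2\big(\tfrac n2q-|x|^2\big)v^2+r\,x\cdot\nabla v\Big]+\tfrac12\mathbb E\int_\Gamma(x\cdot\nu)(\partial_\nu v)^2,\\
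L_3'&=\mathbb E\int_G\Big[\kappa\big(v_t^2-|\nabla v|^2-\lambda^2qv^2\big)+r\,\kappa v+v(\kappa_tv_t-\nabla\kappa\cdot\nabla v)\Big].
\end{aligned}$$
Adding these gives
$$L'=\mathbb E\int_G\Big[-B+r(Xv+\kappa v)+v(\kappa_tv_t-\nabla\kappa\cdot\nabla v)+\tfrac{ct}2\theta^2H^2\Big]+\tfrac12\mathbb E\int_\Gamma(x\cdot\nu)(\partial_\nu v)^2, \tag{6}$$
where
$$B=\tfrac{1-c}2\big(v_t^2+|\nabla v|^2\big)+\lambda^2\Big[(1-c)|x|^2-\tfrac{1+3c}2q+Kq_+^2\Big]v^2-Kq_+\big(v_t^2-|\nabla v|^2\big).$$

### Step 2. Two elementary inequalities

The correction $Kq_+$ makes the coefficient of $v^2$ in $B$ positive, because
$$\tfrac{1+3c}2q\le2q_+\le Kq_+^2+\frac1K . \tag{7}$$
Its cost is the last term of $B$. That term is controlled by the reverse Cauchy–Schwarz inequality of Minkowski space:
$$q_+\big(v_t^2-|\nabla v|^2\big)\le(Xv)^2 . \tag{8}$$
To check (8), we may assume $c|t|>|x|$ and $|v_t|>|\nabla v|$, since otherwise the left side is nonpositive. Then
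$$(Xv)^2\ge\big(c|t||v_t|-|x||\nabla v|\big)^2=q\big(v_t^2-|\nabla v|^2\big)+\big(c|t||\nabla v|-|x||v_t|\big)^2 .$$

By (7), (8) and the choice of $K$,
$$B\ge\tfrac{1-c}2\big(v_t^2+|\nabla v|^2+\lambda^2R_0^2v^2\big)-K(Xv)^2 .$$
The term $-2\lambda Xv$ in $r$ compensates for $K(Xv)^2$ as soon as $\lambda\ge K$. Indeed, Young's inequality gives
$$r(Xv+\kappa v)\le-\lambda(Xv)^2+C\big(\lambda^{-1}\theta^2F^2+\lambda v^2\big).$$
The terms $C\lambda v^2$ and $v(\kappa_tv_t-\nabla\kappa\cdot\nabla v)$ contribute at most $CD/\lambda$ to (6). On $\Gamma$ we have $\partial_\nu v=\theta\partial_\nu y$, and $x\cdot\nu\le0$ off $\Gamma_0$. Hence, for $\lambda\ge C$,
$$L'+\delta D\le C\,\mathbb E\Big(\int_{\Gamma_0}\theta^2(\partial_\nu y)^2+\lambda^{-1}\|\theta F\|^2+\|\theta H\|^2\Big). \tag{9}$$

### Step 3. The two ends

Let $s_0\le s\le S$, so that $cs\ge cs_0>R_1$. Since $|v_t\,x\cdot\nabla v|\le\frac{R_1}2(v_t^2+|\nabla v|^2)$, for $\lambda\ge C$ we have
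$$\pm L(\pm s)\ge\mathbb E\int_G\Big[\tfrac{cs-R_1}2\big(v_t^2+|\nabla v|^2\big)+\tfrac{cs}2(c^2s^2-R_1^2)\lambda^2v^2-C|vv_t|\Big]_{t=\pm s}\ge\delta D(\pm s).$$
Integrating (9) over $(-s,s)$ therefore gives
$$D(-s)+D(s)+\int_{-s}^sD\,dt\le C\,\mathbb E\int_{-s}^s\Big(\int_{\Gamma_0}\theta^2(\partial_\nu y)^2+\lambda^{-1}\|\theta F\|^2+\|\theta H\|^2\Big)dt . \tag{10}$$

### Step 4. Weak solutions

Let $y$ be any solution of (1), and let $P_N$ be the projection onto the first $N$ Dirichlet eigenfunctions. Then $P_Ny$ solves (1) with data $P_NF$ and $P_NH$, so it satisfies (10). All interior terms converge as $N\to\infty$, by dominated convergence.

For the boundary term, choose $\zeta\in C^1(\overline G;\mathbb R^n)$ with $\zeta=\nu$ on $\Gamma$, and put $z=(P_N-P_M)y$. The computation of $L_2'$, with $\lambda=0$ and $\zeta$ in place of $x$, gives
$$\begin{aligned}\tfrac12\mathbb E\int_{-S}^S\!\int_\Gamma(\partial_\nu z)^2={}&\Big[\mathbb E\int_Gz_t\,\zeta\cdot\nabla z\Big]_{-S}^S\\&+\mathbb E\int_{-S}^S\!\int_G\Big[\tfrac12(\operatorname{div}\zeta)\big(z_t^2-|\nabla z|^2\big)+(\nabla\zeta)\nabla z\cdot\nabla z-(P_NF-P_MF)\,\zeta\cdot\nabla z\Big].\end{aligned}$$
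The right side tends to $0$ as $M,N\to\infty$. So $\partial_\nu P_Ny$ converges in $L^2(\Omega\times(-S,S)\times\Gamma)$.

The limit is the distributional trace $\partial_\nu y$. Indeed, for $\varphi\in C_c^\infty(-S,S)$, equation (1) shows that $\int\varphi y\,dt$ lies almost surely in $H^2\cap H_0^1$, where $P_N\to I$ strongly. Thus (10) holds for $y$.

### Step 5. Lower order terms and conclusion

Now let $F$ and $H$ be given by (2), and let $\lambda\ge\Lambda$. Unless $n=p=2$, the Hölder and Gagliardo–Nirenberg–Sobolev inequalities give
$$\|a_3v\|\le C|a_3|\,\|\nabla v\|^{n/p}\|v\|^{1-n/p}.$$
Since $|a_3|^2\lambda^{2n/p-3}\le(\Lambda/\lambda)^{3-2n/p}\le\Lambda/\lambda$, it follows from (3) that
$$\mathbb E\int_{-s}^s\big(\lambda^{-1}\|\theta F\|^2+\|\theta H\|^2\big)dt\le\frac{C\Lambda}\lambda\int_{-s}^sD\,dt+C\,\mathbb E\int_{-s}^s\big(\lambda^{-1}\|\theta f\|^2+\|\theta g\|^2\big)dt. \tag{11}$$
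For $n=p=2$, (11) follows instead from $\|a_3v\|\le|a_3|\|v\|_{L^\infty}$ and the lemma in Section 3.1. In particular, $F$ and $H$ are square integrable, so (10) applies.

For $\lambda\ge C_0\Lambda$ with $C_0$ large, the first term on the right of (11) is absorbed in (10). We obtain
$$D(-s)+D(s)+\int_{-s}^sD\,dt\le C\,\mathbb E\int_{-s}^s\Big(\int_{\Gamma_0}\theta^2(\partial_\nu y)^2+\lambda^{-1}\|\theta f\|^2+\|\theta g\|^2\Big)dt \tag{12}$$
for all $s\in[s_0,S]$.

To get (a), take $s=S$ and $\lambda=C_0\Lambda$, and use (3) and $e^{-C\lambda}\le\theta\le e^{C\lambda}$.

To get (b), note that in the translated time $\Theta(t)=e^{-\beta/(S^2-t^2)}$. Multiply (12) by $-\Theta'(s)\ge0$ and integrate over $s\in(s_0,S)$. By Fubini's theorem, both time integrals acquire the weight $\Theta(\max(|t|,s_0))$. This weight lies between $\Theta(s_0)\Theta(t)$ and $\Theta(t)$, so (b) holds with $C_\beta=C/\Theta(s_0)$. ∎

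## 3. The exponent $p=n$ in dimensions two and one

This section concerns only the two cases in which the Sobolev bound used in [1] fails.

### 3.1. Dimension two

Although $H^1\not\subset L^\infty$ in the plane, solutions obey the corresponding bound after integration in time. The proof is independent of Steps 2–5.

**Lemma.** *Let $n=p=2$ and $\lambda\ge\Lambda$, and let $J\subset[-S,S]$ be an interval of length at least $1/\lambda$. Every solution of (1)–(2) satisfies*
$$\mathbb E\int_J\|v\|_{L^\infty(G)}^2dt\le C\int_JD\,dt+C\,\mathbb E\int_J\big(\lambda^{-2}\|\theta f\|^2+\lambda^{-1}\|\theta g\|^2\big)dt .$$

We use three standard facts.

- **Strichartz's estimate** [9]. A free wave $u$ on $\mathbb R^2$ with Cauchy data $U$ satisfies $\|u\|_{L^6((0,1)\times\mathbb R^2)}\le C\|U\|_{H^{1/2}\times H^{-1/2}}$. (The usual statement has homogeneous norms. Bernstein's inequality handles the frequencies below $1$.)
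- **Martingale type 2 of $L^6$** [10, §4.2]. For progressively measurable $\Phi$, we have $\mathbb E\|\int_0^t\Phi\,dw\|_{L^6}^2\le C\,\mathbb E\int_0^t\|\Phi\|_{L^6}^2d\tau$.
- **Hardy's inequality.** With $d(x)=\operatorname{dist}(x,\Gamma)$, we have $\|v/d\|\le C\|\nabla v\|$ for $v\in H_0^1(G)$.

Combining estimates of the first two kinds is the usual route to stochastic Strichartz estimates; compare [11].

*Proof.* **Unit scale.** Let $Q$ be a unit square, and let $mQ$ denote its concentric dilates. Suppose that $y$ solves the equation in $(0,1)\times2Q$ and that all $|a_i|\le1$. We claim that
$$\mathbb E\int_0^1\|y\|_{L^\infty(Q)}^2dt\le CA,\qquad A:=\mathbb E\int_0^1\!\!\int_{2Q}\big(y_t^2+|\nabla y|^2+y^2+f^2+g^2\big). \tag{13}$$

Let $W(t)$ be the free wave group on $\mathcal H=H^{7/8}\times H^{-1/8}(\mathbb R^2)$, and let $W_1(t)$ be its first component. The space $Y=(1-\Delta)^{-3/16}L^6$ is isomorphic to $L^6$. It embeds in $L^\infty$ because $3/8>2/6$. Strichartz's estimate gives
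$$\int_0^1\|W_1(t)U\|_Y^2\,dt\le C\|U\|_{\mathcal H}^2 . \tag{14}$$

Take a smooth $\chi$ supported in the interior of $2Q$ and equal to $1$ on $Q$. Put $u=\chi y$ and $U=(u,u_t)$. Duhamel's formula reads
$$U(t)=W(t)U(0)+\int_0^tW(t-\tau)(0,\widetilde F)\,d\tau+\int_0^tW(t-\tau)(0,\chi H)\,dw, \tag{15}$$
where $\widetilde F=\chi F-2\nabla\chi\cdot\nabla y-y\Delta\chi$. By the Sobolev and Hölder inequalities,
$$\|a_3\chi y\|_{H^{-1/8}}\le C\|a_3\chi y\|_{L^{16/9}}\le C\|\chi y\|_{L^{16}}\le C\|y\|_{H^1(2Q)}.$$
Hence $\mathbb E\int_0^1\big(\|\widetilde F\|_{H^{-1/8}}^2+\|\chi H\|_{H^{-1/8}}^2\big)dt\le CA$.

Apply $W(-t)$ to (15), use the Itô isometry, and average over $t\in(0,1)$. This gives $\mathbb E\|U(0)\|_{\mathcal H}^2\le CA$.

Now (14) bounds the first component of each term on the right of (15) by $C\sqrt A$ in $L^2(\Omega\times(0,1);Y)$. For the second term, use Minkowski's inequality first. For the third, use the martingale type 2 inequality at fixed $t$, followed by Fubini's theorem. This proves (13).

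**Scaling.** Let $Q$ have side $\rho\le1/\lambda$, with $2Q\subset G$. Rescale space and time by $\rho$, and rescale the Brownian motion accordingly. The coefficient norms become $\rho|a_1|$, $\rho|a_2|$, $\rho|a_3|$ and $\rho^{3/2}|a_4|$, all at most $1$. The sources become $\rho^2f$ and $\rho^{3/2}g$.

On a cylinder of size $\rho$, the weight $\theta$ varies by a bounded factor. Cover $J$ by subintervals of length $\rho$ with bounded overlap. Then (13) yields
$$\mathbb E\int_J\|v\|_{L^\infty(Q)}^2dt\le C\,\mathbb E\int_J\int_{2Q}\theta^2\big(y_t^2+|\nabla y|^2+\rho^{-2}y^2+\lambda^{-2}f^2+\lambda^{-1}g^2\big). \tag{16}$$

**Whitney covering.** Take the maximal dyadic squares $Q$ with side $\rho\le1/\lambda$ and $3Q\subset G$. They cover $G$ and have disjoint interiors. On $2Q$ we have $d\ge\rho/2$. By maximality, either $2\rho>1/\lambda$ or $d\le C\rho$ on $2Q$.

Thus $\rho\asymp\min(d,1/\lambda)$ on $2Q$. It follows that the squares $2Q$ have bounded overlap and that $\rho^{-2}\le C(d^{-2}+\lambda^2)$ on each of them. Sum (16) over $Q$, and apply Hardy's inequality and (3). ∎

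### 3.2. Dimension one

**Proposition.** *Let $G=(0,1)$, $T>2R_1$ and $1\le p<2$. Estimate (a) with $\tau=T$ cannot hold with a constant that is uniform for $a_3$ in bounded subsets of $L^\infty(0,T;L^p(G))$. This is so even when $a_1=a_2=a_4=f=g=0$.*

*Proof.* Take a nonzero $h\in C_c^\infty(-\frac18,\frac18)$ with $|h|\le\frac14$, and put $h_k(\sigma)=k^{1/p-1}h(k\sigma)$ for $k\ge1$. Take a smooth $\chi$ with $0\le\chi\le1$, with $\chi(t)=0$ for $t\le T-\frac18$, and with $\chi(T)=1$. Set
$$z_k=\chi(t)\,h_k\big(x-\tfrac12+T-t\big),\qquad y_k=\cos(\pi(T-t))\sin(\pi x)+z_k .$$
On the support of $z_k$ we have $|x-\frac12|\le\frac14$ and $0\le T-t\le\frac18$. Hence $y_k\ge\cos\frac\pi8\sin\frac\pi4-\frac14>\frac14$ there.

So $y_k$ solves $y_{tt}-y_{xx}=a_3y$ with Dirichlet conditions, where
$$a_3=\frac{\chi''h_k-2\chi'h_k'}{y_k}\quad\text{on }\operatorname{supp}z_k,\qquad a_3=0\quad\text{elsewhere}.$$
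These potentials are bounded in $L^\infty(0,T;L^p)$, because $\|h_k'\|_{L^p}=\|h'\|_{L^p}$. The normal derivative of $y_k$ does not depend on $k$. But $\|h_k'\|_{L^2}=k^{1/p-1/2}\|h'\|_{L^2}\to\infty$, so $\|\partial_xy_k(T)\|\to\infty$. ∎
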